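\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\sm}{\mathrm{small}}
\newcommand{\PSL}{\operatorname{PSL}_2(\ZZ)}

\begin{document}

\title[The period map of $\PP^2$ and the wave equation]
{The period map for quantum cohomology of $\PP^2$ and the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Milanov's inversion theorems for the period
map of small and big quantum cohomology of $\PP^2$. The inverse map
solves a wave equation that has no singularity on the discriminant,
and small quantum cohomology supplies its values on the light cone.
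This gives an explicit recursion for the Taylor coefficients, from
which their quasi-modularity is immediate.
\end{abstract}
\maketitle

\section{Introduction}

Milanov \cite{Mi} proved that the period map of quantum cohomology of
$\PP^2$ is inverted by modular and quasi-modular forms. This paper
contains a simpler proof of his two theorems. We first recall the
general notions that enter their statements, and then compare our
argument with earlier work.

\subsection{The second structure connection}
Let $M$ be a Frobenius manifold \cite{Du} with pairing $(\ ,\ )$,
product $\bullet$, Euler field $E$, and flat coordinates
$\mathbf t=(t_1,\dots,t_N)$. The fields $\phi_i=\partial/\partial t_i$
span a vector space $H$, and $\phi_1=1$ is the unit. We write $\phi^i$
for the dual basis and $\theta\in\operatorname{End}(H)$ for the grading
operator, which is skew-symmetric. We need the second structure
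connection only for the parameter value $-1$. Its horizontal sections
are the $H$-valued solutions of
\begin{equation}\label{ssc}
\partial_{t_i}I=-\phi_i\bullet\partial_\lambda I,\qquad
(\lambda-E\bullet)\,\partial_\lambda I=(\theta+\tfrac12)\,I
\end{equation}
on the complement $(M\times\CC)'$ of the \emph{discriminant}
$\det(\lambda-E\bullet)=0$.

\subsection{Period vectors}
A calibration $S=1+S_1(\mathbf t)z^{-1}+\cdots$ with nilpotent
operator $\rho$ singles out the fundamental solution
\begin{equation}\label{fund}
I(\mathbf t,\lambda)=\sum_{k\ge0}(-1)^kS_k(\mathbf t)\,
\widetilde I^{(k-1)}(\lambda),\qquad
\widetilde I^{(n)}(\lambda)=e^{-\rho\,\partial_\lambda\partial_n}\,
\frac{\lambda^{\theta-n-1/2}}{\Gamma(\theta-n+\frac12)}
\end{equation}
of \eqref{ssc}. The series converges for large $\lambda$, since
$\lambda=\infty$ is a Fuchsian point. The \emph{period vector} of
$\alpha\in H$ is $I\alpha$. The functions $Z_\alpha=(I\alpha,1)$ are
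the components of the \emph{period map} $Z$, a multi-valued map from
$(M\times\CC)'$ to $H^*$. We let the \emph{monodromy group} $W$ of
\eqref{ssc} act on $H^*$, so that the branches of $Z$ at a point are
the maps $w\circ Z$, $w\in W$.

\subsection{Inverting the period map}
For $\PP^2$, Dubrovin \cite{Du2} found that
$W\cong\PSL\times\{\pm1\}$, and Milanov \cite{Mi} constructed the
inverse of $Z$. Almeida \cite{Al} reviewed this construction and used
it to build Landau--Ginzburg superpotentials. Xiong and Zhou \cite{XZ}
obtained modular formulas for $\lambda$ and one period vector at a
point of small quantum cohomology, starting from a hypergeometric
series.

The proof in \cite{Mi} has three stages. Mirror symmetry and thimble
integrals give the reflection vectors, and with them $W$. Connection
formulas for hypergeometric functions and the Schwarz triangulation
then settle the small case. In the big case, $Z$ is lifted to an
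auxiliary covering and expanded by means of a long Wronskian
computation. The resulting series is inverted, and the poles of its
coefficients are excluded by a local analysis at the discriminant.

We use none of these steps. In the small case we start from the
proposed inverse. It is a covering map, by the uniformization theorem
for lattices, and we check that one of its local sections is a branch
of $Z$. The image of $Z$ and the group $W$ are then read off from the
covering. In the big case the main point is that the inverse map
satisfies
\begin{equation}\label{wave}
\Box\log Q=-\tfrac12F_{222},\qquad \Box\lambda=\tfrac32F_{223},
\end{equation}
where $Q$ is the Novikov variable, $F$ is the genus-0 potential, and
$\Box$ is a constant coefficient wave operator on $H^*$. Unlike
\eqref{ssc}, these equations are regular on the discriminant. They
determine each Taylor coefficient from the previous ones by sums,
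products and derivatives, so no poles ever appear. Convergence over the
discriminant then follows from the maximum principle.

Several ingredients are known. Proposition \ref{pr:flat} a) is due to
Dubrovin \cite[Lecture 3 and Appendix G]{Du}. The formula in
Proposition \ref{pr:flat} b) appears in Feigin--Valeri--Wright
\cite[Section 2.2]{FVW}, who trace it to \cite{Du} and apply it to
algebraic Frobenius manifolds. Lemma \ref{le:sym} is an instance of the
classical linear differential equations for modular forms
\cite[Section 5.4]{Za}, and the symmetric square behind it is also used
in \cite{Mi}. Extending homogeneous functions off a light cone by a
wave equation is a standard device in conformal geometry \cite{GJMS}.
We prove what we need of all these. To our knowledge, the use of
\eqref{wave} to invert the period map of $\PP^2$ and the resulting
recursion are new.

\section{Quantum cohomology of $\PP^2$}

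In this section we fix the conventions, which agree with \cite{Mi},
and state the theorems. Put $\ii=\sqrt{-1}$.

\subsection{Frobenius manifold structure}\label{sec:frob}
Here $H=H^*(\PP^2;\CC)$ and $\phi_i=p^{i-1}$, where $p$ is the
hyperplane class. We have $(\phi_i,\phi_j)=\delta_{i+j,4}$ and
$\theta=\operatorname{diag}(1,0,-1)$. Write $Q=e^{t_2}$ and $t=t_3$.
The potential and the Euler field are
\[
F=\tfrac12(t_1^2t_3+t_1t_2^2)+\sum_{d\ge1}\frac{N_d}{(3d-1)!}\,Q^dt^{3d-1},
\qquad
E=t_1\partial_{t_1}+3\partial_{t_2}-t_3\partial_{t_3},
\]
where $N_d=1,1,12,620,\dots$ counts rational plane curves of degree $d$
through $3d-1$ general points. Subscripts of $F$ denote partial
derivatives, and $(\phi_i\bullet\phi_j,\phi_k)=F_{ijk}$. At $t=0$ the
operator $p\,\bullet$ acts by $1\mapsto p\mapsto p^2\mapsto Q$.

The Frobenius manifold is $M=\CC\times B$, where
$B=\{(Q,t)\in\CC^*\times\CC : |tQ^{1/3}|<\epsilon\}$ and $\epsilon$ is
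sufficiently small. The periods depend on $t_1$ and $\lambda$ only
through $t_1-\lambda$. So we set $t_1=0$ and work on
\begin{gather*}
X=\{(Q,t,\lambda)\in B\times\CC:\ \det(\lambda-E\bullet)\ne0\},\\
X_\sm=X\cap\{t=0\}=\{(Q,\lambda)\in\CC^*\times\CC:\ \lambda^3\ne27Q\}.
\end{gather*}
The base point is $Q=1$, $t=0$, $\lambda\gg0$, with $t_2=0$ and
$\log\lambda$ real.

By homogeneity, the eigenvalues of $E\bullet$ at $(Q,t)$ are $Q^{1/3}$
times those at $(1,tQ^{1/3})$. As $\epsilon$ is small, they are
distinct, and $X\to B$ is a locally trivial fibration. Since $B$
deformation retracts onto $\{t=0\}$, the homotopy exact sequence gives
$\pi_1(X_\sm)\cong\pi_1(X)$. Thus loops in $X_\sm$ realize all of $W$,
and the universal cover $\widetilde X_\sm$ is the preimage of $X_\sm$
in the universal cover $\widetilde X$.

\subsection{The $\Gamma$-integral structure}
The calibration is given by two-point descendant invariants,
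\[
(S_k(\mathbf t)\phi_i,\phi_j)=
\langle\phi_i\psi^{k-1},\phi_j\rangle_{0,2}(\mathbf t)\qquad(k\ge1),
\]
and $\rho$ is the cup product with $3p$. Iritani's construction
\cite{Ir}, normalized as in \cite{Mi}, attaches to $\mathcal O(m)$ the
class
\[
L^m=\tfrac1{\sqrt{2\pi}}\,\Gamma(1+p)^3e^{2\pi\ii mp}\in H.
\]
For us this formula only serves to define the basis
\begin{equation}\label{basis}
\alpha_1=L^0+2L^1-L^2,\quad \alpha_2=-3L^0+4L^1-L^2,\quad
\alpha_3=L^0-2L^1+L^2,
\end{equation}
called $E_1,E_2,E_3$ in \cite{Mi}. It identifies $H^*$ with $\CC^3$ and
$Z$ with $(Z_1,Z_2,Z_3)$, where $Z_a=Z_{\alpha_a}$.

\subsection{The period map for quantum cohomology of $\PP^2$}
Let $E_2,E_4,E_6$ be the Eisenstein series on the upper half-plane
$\HH$, with constant term $1$ in $q=e^{2\pi\ii\tau}$, and let
$\Delta=E_4^3-E_6^2$. On $\{z\in\CC^3:z_3\ne0\}$ we use the coordinates
$(\tau,s,y)\in\CC^2\times\CC^*$ defined by
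\[
(z_1,z_2,z_3)=y\,(\tau^2-s/4,\,-2\tau,\,1).
\]
In the parametrization $z=y(\tau_1\tau_2,-\tau_1-\tau_2,1)$ of
\cite{Mi}, they are $\tau=(\tau_1+\tau_2)/2$ and $s=(\tau_1-\tau_2)^2$.
The cone $z_2^2=4z_1z_3$ is given by $s=0$. Put
\[
\Omega_\sm=\{s=0,\ \tau\in\HH\}\cong\HH\times\CC^*,\qquad
\Omega'=\Omega_\sm\setminus\{E_6(\tau)=0\},
\]
and define $\pi_\sm:\Omega_\sm\to\CC^*\times\CC$ by
\[
Q=\tfrac8{27}\,(2\pi/y)^6\Delta(\tau),\qquad
\lambda=2\,(2\pi/y)^2E_4(\tau).
\]
Let $Z_\sm$ be the restriction of $Z$ to $\widetilde X_\sm$.

\begin{theorem}\label{t1}
a) The map $Z_\sm$ has image $\Omega'$.

b) The composition $\pi_\sm\circ Z_\sm$ is the covering projection
$\widetilde X_\sm\to X_\sm$.

c) The group $W$ preserves $\Omega_\sm$, and its orbits there are the
fibers of $\pi_\sm$. The induced map $\Omega_\sm/W\to\CC^*\times\CC$ is
an isomorphism.
\end{theorem}

As in \cite{Mi}, $\Gamma(\Omega_\sm,\mathcal O_{\CC^3})$ denotes the
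ring of germs along $\Omega_\sm$ of holomorphic functions on $\CC^3$.
Let $R_n$ be $\pi^{2n}$ times the weight $4n$ part of
$\QQ[E_2,E_4,E_6]$.

\begin{theorem}\label{t2}
a) Near $\widetilde X_\sm$, the coordinates $Q,\lambda,t$ are the
pullbacks under $Z$ of $W$-invariant elements of
$\Gamma(\Omega_\sm,\mathcal O_{\CC^3})$ of the form
\begin{equation}\label{inverse}
Q=\frac8{27}\Big(\frac{2\pi}y\Big)^6\sum_{n\ge0}Q_n(\tau)s^n,\qquad
\lambda=2\Big(\frac{2\pi}y\Big)^2\sum_{n\ge0}\lambda_n(\tau)s^n,\qquad
t=-\frac{sy^2}{32}.
\end{equation}

b) All $Q_n$ and $\lambda_n$ are polynomials in $E_2,E_4,E_6$. More
precisely, $Q_n\in\Delta R_n$ and $\pi^2\lambda_n\in R_{n+1}$.

c) Write $\sum Q_ns^n=\exp\big(\sum h_ns^n\big)$ and
$u=-\frac{\pi^6}{1728}\,s^3\sum Q_ns^n$. The coefficients are
determined by $h_0=\log\Delta$, $\lambda_0=E_4$, and
\begin{align}
\sum_{n\ge1}\big(8n(2n-1)h_n-\partial_\tau^2h_{n-1}\big)s^n
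&=8\sum_{d\ge1}\frac{d^3N_d}{(3d-1)!}\,u^d,\label{rec1}\\
\sum_{n\ge1}\big(8n(2n+3)\lambda_n-\partial_\tau^2\lambda_{n-1}\big)s^{n+1}
&=\frac{96}{\pi^2}\sum_{d\ge1}\frac{d^2N_d}{(3d-2)!}\,u^d.\label{rec2}
\end{align}
\end{theorem}

These are Theorems 2.3 and 2.4 of \cite{Mi}. The second sentence of b)
and part c) of Theorem \ref{t2} are additions that come with the proof.
The first steps of the recursion give
\[
Q_1=\frac{\pi^2}{24}(E_4-E_2^2)\Delta,\qquad
\lambda_1=\frac{\partial_\tau^2E_4}{40},\qquad
\lambda_2=\frac{\partial_\tau^4E_4}{4480}-\frac{\pi^4\Delta}{2016},
\]
in agreement with the values listed in \cite{Mi}.

Besides the expansion $j=1728E_4^3/\Delta=q^{-1}+744+\cdots$, we use
two classical facts about modular forms.
\begin{enumerate}
\item[(R)] \emph{Ramanujan's equations} \cite[Section 5]{Za}. With
$D=\frac1{2\pi\ii}\frac d{d\tau}$,
\[
12DE_2=E_2^2-E_4,\qquad 3DE_4=E_2E_4-E_6,\qquad 2DE_6=E_2E_6-E_4^2.
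\]
In particular $D\Delta=E_2\Delta$.
\item[(U)] \emph{Uniformization} \cite[Section I.4]{Si}. The
Weierstrass invariants $(g_2,g_3)$ give a bijection from the set of
lattices in $\CC$ onto $\{g_2^3\ne27g_3^2\}\subset\CC^2$. For the
lattice $\omega(\ZZ\tau+\ZZ)$ one has $12g_2=(2\pi/\omega)^4E_4(\tau)$
and $216g_3=(2\pi/\omega)^6E_6(\tau)$.
\end{enumerate}

\section{The intersection form}

In this section we extract from \eqref{ssc} the differential equations
used in the two proofs.

\subsection{Differential equations for the periods}
Identify $B\times\CC$ with $M$ by $t_1=-\lambda$. The flat coordinates
on $X$ are then $x=(x_1,x_2,x_3)=(-\lambda,\log Q,t)$, with
$\partial_i=\partial/\partial x_i=\phi_i$, and the Euler field becomes
$E=\lambda\partial_\lambda+3Q\partial_Q-t\partial_t$. Let $U$ and $C_i$
be the operators of multiplication by this field and by $\phi_i$. They
are self-adjoint, and the operator $\lambda-E\bullet$ of \eqref{ssc}
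turns into $-U$. Put $I_a=I\alpha_a$ and $J_a=\partial_1I_a$. Then
\eqref{ssc} gives
\begin{equation}\label{system}
\partial_iI_a=C_iJ_a,\qquad UJ_a=(\theta+\tfrac12)I_a,\qquad
dZ_a=(J_a,\,\cdot\,),
\end{equation}
where the third equation is the first one paired with $1$.

\begin{lemma}\label{le:ode}
a) We have $E(Z_a)=-\frac12Z_a$.

b) On the line $Q=1$, $t=0$, each $f=Z_a$ solves
\begin{equation}\label{ode}
(\lambda^3-27)f_{\lambda\lambda\lambda}+\tfrac92\lambda^2f_{\lambda\lambda}
+\tfrac{13}4\lambda f_\lambda+\tfrac18f=0.
\end{equation}
\end{lemma}
\begin{proof}
a) By \eqref{system},
$E(Z_a)=(UJ_a,1)=(I_a,(\frac12-\theta)1)=-\frac12Z_a$.

b) Set $t=0$. Pairing $\partial_2I_a=p\bullet\partial_1I_a$ with
$1,p,p^2$ in turn gives $\partial_2^3Z_a=Q\,\partial_1^3Z_a$. By a),
$3\partial_2Z_a=-(\lambda\partial_\lambda+\frac12)Z_a$. Hence
$(\lambda\partial_\lambda+\frac12)^3Z_a=27Q\,\partial_\lambda^3Z_a$,
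which expands to \eqref{ode} at $Q=1$.
\end{proof}

\subsection{The wave equation}
The \emph{intersection form} is the holomorphic metric
$g(\xi,\eta)=-(\xi,U^{-1}\eta)$ on $X$.

\begin{proposition}\label{pr:flat}
a) The map $Z$ is a local biholomorphism. There is a constant
invertible symmetric matrix $(g_{ab})$ such that on $\widetilde X$
\[
g=\sum_{a,b}g_{ab}\,dZ_a\,dZ_b,\qquad 4t=\sum_{a,b}g_{ab}Z_aZ_b.
\]

b) Let $(g^{ab})$ be the inverse matrix and
$\Box=\sum g^{ab}\,\partial^2/\partial Z_a\partial Z_b$. Then the
$H$-valued function $x=\sum x_i\phi_i$ satisfies
\[
\Box x=-(\theta+\tfrac12)\sum_i\phi_i\bullet\phi^i.
\]
In particular, the equations \eqref{wave} hold.
\end{proposition}
\begin{proof}
a) The $I_a$ form a basis of $H$, and $U$ and $\theta+\frac12$ are
invertible. So the $J_a$ form a basis, and the $dZ_a$ are independent.
By \eqref{system}, the $g$-gradient of $Z_a$ is $-UJ_a$. In the
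coordinates $Z_a$ the inverse metric is therefore
$g^{ab}=-(J_a,UJ_b)$.

Differentiating $E(F)=F+3x_1x_2$ twice gives
$(U\phi_j,\phi_k)=(1-\theta_j-\theta_k)F_{jk}+\mathrm{const}$, where
$\theta_j=2-j$. Hence $\partial_iU=C_i+[\theta,C_i]$. Since
$\partial_i(UJ_a)=(\theta+\frac12)C_iJ_a$, we obtain
\[
\partial_i(J_a,UJ_b)=
\Big(J_a,\big(C_i(\tfrac12-\theta)+(\theta+\tfrac12)C_i
-\partial_iU\big)J_b\Big)=0.
\]
So $g^{ab}$ is constant. Finally, $g(E,E)=-(E,1)=t$, while Lemma
\ref{le:ode} a) gives $g(E,E)=\frac14\sum g_{ab}Z_aZ_b$.

b) The formula for the gradient of $Z_a$ reads
\[
\sum_bg^{ab}\frac{\partial x}{\partial Z_b}=-(\theta+\tfrac12)I_a.
\]
Apply $\partial/\partial Z_a$ and sum over $a$. By \eqref{system},
\[
\Box x=-(\theta+\tfrac12)\sum_iC_i\sum_a
\frac{\partial x_i}{\partial Z_a}J_a.
\]
Under the pairing, the inner sum corresponds to the 1-form
$\sum_a\frac{\partial x_i}{\partial Z_a}dZ_a=dx_i$, so it equals
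$\phi^i$. This proves the formula. Its first two components are
\eqref{wave}, because
$\sum\phi_i\bullet\phi^i=F_{223}+F_{222}\,p+3p^2$.
\end{proof}

\section{The period map for small quantum cohomology}

We prove Theorem \ref{t1} by showing that $\pi_\sm$ is a covering over
$X_\sm$ and that $Z_\sm$ is a section of it near the base point.

\subsection{The space of lattices}
A point of $\Omega_\sm$ can be written as
$(\omega_1^2,-2\omega_1\omega_2,\omega_2^2)$ with
$\tau=\omega_1/\omega_2\in\HH$ and $y=\omega_2^2$. The pair
$(\omega_1,\omega_2)$ is unique up to a common sign. The action of
$\operatorname{SL}_2(\ZZ)$ on such pairs induces a linear action of
$\PSL$ on $\CC^3$ that preserves $\Omega_\sm$. Let
$G=\PSL\times\{\pm1\}$, the second factor acting on $\CC^3$ by scalars.

\begin{lemma}\label{le:cover}
The map $\pi_\sm$ induces an isomorphism
$\Omega_\sm/G\cong\CC^*\times\CC$. It restricts to a connected Galois
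covering $\Omega'\to X_\sm$ with group $G$.
\end{lemma}
\begin{proof}
The action of $\PSL$ on $\Omega_\sm$ is free, and its orbits correspond
to the lattices $\ZZ\omega_1+\ZZ\omega_2$. It is properly discontinuous
because the action on $\HH$ is. The functions $e_4=(2\pi/y)^2E_4$ and
$e_6=(2\pi/y)^3E_6$ are constant multiples of $g_2$ and $g_3$. By (U)
they define a holomorphic bijection, hence an isomorphism,
\[
\Omega_\sm/\PSL\cong\{(e_4,e_6)\in\CC^2:\ e_4^3\ne e_6^2\}.
\]
The scalar $-1$ acts by $(e_4,e_6)\mapsto(e_4,-e_6)$, and $\pi_\sm$ is
given by
\begin{equation}\label{e46}
\lambda=2e_4,\qquad \lambda^3-27Q=8e_6^2.
\end{equation}
This is the quotient map of the involution, and it is ramified exactly
along $e_6=0$. Finally, $\Omega'$ is connected because the zeros of
$E_6$ are isolated.
\end{proof}

\subsection{A symmetric square}
Let $\Sigma\subset\Omega'$ be the curve $Q=1$. On it $y^6$ is a
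constant multiple of $\Delta(\tau)$, so $\tau$ is a local coordinate
and $Dy=E_2y/6$. By Lemma \ref{le:cover}, $\lambda$ is a local
coordinate as well. Consider the vector field $\delta=(2\pi/y)D$ on
$\Sigma$. From (R) and \eqref{e46} we get
\begin{equation}\label{dl}
\delta\lambda=-\tfrac23e_6,\qquad
(\delta\lambda)^2=\tfrac1{18}(\lambda^3-27).
\end{equation}

\begin{lemma}\label{le:sym}
As local functions of $\lambda$ on $\Sigma$, the functions
$y,\ \tau y,\ \tau^2y$ form a basis of solutions of \eqref{ode}.
\end{lemma}
\begin{proof}
Let $v=y^{1/2}\ell$, where $\ell=1$ or $\ell=\tau$. Then
$\delta v=2\pi y^{-1/2}(D\ell+E_2\ell/12)$, and by (R)
\[
\delta^2v=(2\pi)^2y^{-3/2}\,\frac{12DE_2-E_2^2}{144}\,\ell
=-\frac\lambda{288}\,v.
\]
By the Leibniz rule, a product $f$ of two such functions satisfies
\[
\delta^3f+\frac\lambda{72}\,\delta f+\frac{\delta\lambda}{144}\,f=0.
\]
On the other hand, \eqref{dl} and the chain rule give
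\[
\delta^3f=\frac{\delta\lambda}{18}
\Big((\lambda^3-27)f_{\lambda\lambda\lambda}
+\tfrac92\lambda^2f_{\lambda\lambda}+3\lambda f_\lambda\Big).
\]
Substituting this and dividing by $\delta\lambda/18$ yields
\eqref{ode}. The three solutions are independent because $\tau$ is not
constant.
\end{proof}

\subsection{The leading term at infinity}
For large real $\lambda$, take $\tau$ near $\ii\infty$ on the imaginary
axis with $j(\tau)=64\lambda^3$, and put
$y=-2\pi\sqrt{2E_4(\tau)/\lambda}$. Then $\pi_\sm(\tau,y)=(1,\lambda)$.

\begin{lemma}\label{le:branch}
For this choice of $(\tau,y)$, the branch of $Z_\sm$ at the base point
satisfies $Z_\sm(1,\lambda)=(\tau^2y,-2\tau y,y)$.
\end{lemma}
\begin{proof}
By \eqref{basis}, it is enough to show that
$Z_{L^m}=\frac y2\big((\tau-m)^2+1\big)$. Put
$\tau_0=-\log(64\lambda^3)/(2\pi\ii)$ and $y_0=-2\pi\sqrt{2/\lambda}$.
As $\lambda\to+\infty$, we have $\tau=\tau_0+O(\lambda^{-3})$ and
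$y/y_0=1+O(\lambda^{-3})$.

At $\mathbf t=0$ only degrees $d\ge1$ contribute to $S_k$ for $k\ge1$,
and $\dim\overline M_{0,2}(\PP^2,d)=3d+1\ge4$. Hence $(S_k\phi_i,1)=0$
for $k=1,2$. The terms of \eqref{fund} with $k\ge3$ sum to
$O(\lambda^{-3/2}\log^2\lambda)$, so
\[
Z_{L^m}=(\widetilde I^{(-1)}L^m,1)+O(\lambda^{-3/2}\log^2\lambda).
\]
For $k=0,1,2$, the definition of $\widetilde I^{(n)}$ gives
\[
(\widetilde I^{(n)}p^{2-k},1)=\frac{(-3\partial_n)^k}{k!}\,
\frac{\lambda^{-n-3/2}}{\Gamma(-n-\frac12)}.
\]
By Taylor's formula, $(\widetilde I^{(-1)}\alpha,1)$ is therefore the
coefficient of $p^2$ in $\alpha\,\lambda^{3p-1/2}/\Gamma(\frac12+3p)$.
Recall that, with $\gamma$ Euler's constant and modulo $p^3$,
\[
\log\Gamma(1+p)=-\gamma p+\tfrac{\pi^2}{12}p^2,\qquad
\log\Gamma(\tfrac12+p)=\log\sqrt\pi-(\gamma+\log4)p+\tfrac{\pi^2}4p^2.
\]
It follows that
\[
\frac{L^m\,\lambda^{3p-1/2}}{\Gamma(\frac12+3p)}
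=\frac{1-2\pi^2p^2}{\pi\sqrt{2\lambda}}\;e^{2\pi\ii(m-\tau_0)p},
\]
and the coefficient of $p^2$ is $\frac{y_0}2\big((\tau_0-m)^2+1\big)$.
Thus $Z_{L^m}/y-\frac12\big((\tau-m)^2+1\big)$ tends to $0$ as
$\tau\to\ii\infty$. By Lemmas \ref{le:ode} b) and \ref{le:sym} it is a
polynomial in $\tau$, so it vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
By Lemma \ref{le:ode} a),
$Z_\sm(Q,\lambda)=Q^{-1/6}Z_\sm(1,Q^{-1/3}\lambda)$ near the base
point. Multiplying $y$ by $Q^{-1/6}$ multiplies the two components of
$\pi_\sm$ by $Q$ and $Q^{1/3}$. So Lemma \ref{le:branch} shows that,
near the base point, $Z_\sm$ is a section of the covering
$\Omega'\to X_\sm$. This section extends to a morphism of coverings
$\widetilde X_\sm\to\Omega'$, which is surjective because $\Omega'$ is
connected. By the identity theorem the morphism equals $Z_\sm$. This
proves a) and b).

Continuation along loops in $X_\sm$ now produces exactly the branches
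$w\circ Z_\sm$ with $w$ in the deck group $G$. By Section
\ref{sec:frob}, the same holds with $W$ in place of $G$. Both groups
act linearly and $\Omega'$ spans $\CC^3$, so $W=G$. Part c) follows
from Lemma \ref{le:cover}.
\qed

\section{Holomorphic thickening}

We turn to Theorem \ref{t2}. We invert $Z$ near $\Omega'$, compute the
Taylor coefficients of the inverse from \eqref{wave}, and then extend
it to the rest of $\Omega_\sm$.

\subsection{Quadratic relation}
\begin{lemma}\label{le:quad}
We have $Z_2^2-4Z_1Z_3=-32t$ and
$\Box=8(\partial_{Z_1}\partial_{Z_3}-\partial_{Z_2}^2)$.
\end{lemma}
\begin{proof}
By Proposition \ref{pr:flat} a) and Theorem \ref{t1} a), the form
$\sum g_{ab}z_az_b$ vanishes on $\Omega'$. This is an open subset of an
irreducible quadric, so the form equals $\kappa(z_2^2-4z_1z_3)$ for a
constant $\kappa$. The restriction of $g$ to $\Omega'$ is then
$4\kappa y^2d\tau^2$, which gives $g(\delta,\delta)=-4\kappa$. On the
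other hand, by \eqref{dl} and the definition of $g$,
\[
g(\delta,\delta)=(\delta\lambda)^2\,\big(1,(\lambda-3p\,\bullet)^{-1}1\big)
=\frac{\lambda^3-27}{18}\cdot\frac9{\lambda^3-27}=\frac12.
\]
Hence $\kappa=-\frac18$, and both claims follow from Proposition
\ref{pr:flat}.
\end{proof}

\subsection{The inverse off the discriminant}\label{sec:local}
Let $z\in\Omega'$. The group $W=G$ acts simply transitively on the
fiber of $\pi_\sm$ through $z$. So exactly one branch of $Z$ at the
point $\pi_\sm(z)\in X$ takes the value $z$. By Proposition
\ref{pr:flat} a), this branch has an inverse germ
$\varphi_z:(\CC^3,z)\to X$. Uniqueness gives
\begin{equation}\label{equiv}
\varphi_{wz}\circ w=\varphi_z\qquad(w\in W).
\end{equation}
By Lemma \ref{le:quad}, the $t$-component of $\varphi_z$ is $-sy^2/32$.
If $z'\in\Omega'$ is close to $z$, then $\varphi_z(z')$ therefore lies
in $X_\sm$, and it equals $\pi_\sm(z')$ by Theorem \ref{t1} b). Hence
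the germ of $\varphi_z$ at $z'$ is $\varphi_{z'}$.

It follows that the Taylor coefficients in $s$ of the components $Q$
and $\lambda$ of these germs are single-valued holomorphic functions on
$\Omega'$. By Lemma \ref{le:ode} a), the field
$y\partial_y=\sum z_a\partial_{z_a}$ corresponds to $-2E$, so $y^6Q$
and $y^2\lambda$ do not depend on $y$. Thus all the germs $\varphi_z$
are given by one set of series \eqref{inverse}, with $Q_n$ and
$\lambda_n$ holomorphic on $\HH\setminus\{E_6=0\}$, $Q_0=\Delta$, and
$\lambda_0=E_4$.

\subsection{The Taylor coefficients}
\begin{proposition}\label{pr:rec}
The functions $Q_n$ and $\lambda_n$ of Section \ref{sec:local} have the
properties stated in Theorem \ref{t2} b) and c).
\end{proposition}
\begin{proof}
In the coordinates $(\tau,s,y)$,
\[
y\partial_{z_1}=-4\partial_s,\qquad
y\partial_{z_2}=-\tfrac12\partial_\tau-4\tau\partial_s,\qquad
y\partial_{z_3}=y\partial_y-\tau\partial_\tau-(4\tau^2+s)\partial_s.
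\]
For $f=\sum f_n(\tau)s^n$, Lemma \ref{le:quad} then gives
\begin{align*}
\Box(y^{-k}f)&=2y^{-k-2}\big(16sf_{ss}+8(2k+1)f_s-f_{\tau\tau}\big)\\
&=2y^{-k-2}\sum_{n\ge1}
\big(8n(2n+2k-1)f_n-\partial_\tau^2f_{n-1}\big)s^{n-1}.
\end{align*}
Also $\Box\log y=0$. So the left sides of \eqref{wave} are computed by
this formula with $k=0$, $f_n=h_n$, and with $k=2$,
$f_n=8\pi^2\lambda_n$. For the right sides, note that $u=Qt^3$ by
\eqref{inverse}, whence
\[
F_{222}=\frac1t\sum_{d\ge1}\frac{d^3N_d}{(3d-1)!}\,u^d,\qquad
F_{223}=\frac1{t^2}\sum_{d\ge1}\frac{d^2N_d}{(3d-2)!}\,u^d.
\]
With $t=-sy^2/32$, the equations \eqref{wave} become \eqref{rec1} and
\eqref{rec2}.

Since
\[
u=-\frac{\pi^6\Delta}{1728}\,s^3\exp\Big(\sum_{n\ge1}h_ns^n\Big),
\]
the coefficient of $s^n$ on the right of \eqref{rec1} involves only
$\Delta$ and $h_1,\dots,h_{n-3}$. So \eqref{rec1} determines the $h_n$
one after another, and then \eqref{rec2} determines the $\lambda_n$.
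Clearly $R_mR_n\subset R_{m+n}$, $\pi^6\Delta\in R_3$, and
$\pi^2\lambda_0\in R_1$. By (R), $\partial_\tau^2R_n\subset R_{n+1}$
and $\partial_\tau^2h_0=\frac{\pi^2}3(E_4-E_2^2)\in R_1$. Induction in
\eqref{rec1} gives $h_n\in R_n$ for $n\ge1$, and hence
$Q_n\in\Delta R_n$. Induction in \eqref{rec2} then gives
$\pi^2\lambda_n\in R_{n+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
By Proposition \ref{pr:rec}, the functions $Q_n$ and $\lambda_n$ are
holomorphic on all of $\HH$. Around any point of $\HH$ choose a closed
disk $K\subset\HH$ whose boundary contains no zero of $E_6$. By Section
\ref{sec:local}, the series $\sum Q_ns^n$ and $\sum\lambda_ns^n$ define
holomorphic functions near the compact set $\partial K\times\{0\}$.
Cauchy's inequalities give $c,r>0$ such that
\[
|Q_n(\tau)|\le c\,r^{-n},\qquad |\lambda_n(\tau)|\le c\,r^{-n}
\qquad(\tau\in\partial K,\ n\ge0).
\]
By the maximum principle the same bounds hold on $K$, so both series
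converge locally uniformly for $\tau\in K$, $|s|<r$. Hence
\eqref{inverse} defines holomorphic functions on a neighborhood of
$\Omega_\sm$ in $\CC^3$.

Let $f$ be one of these three functions and let $w\in W$. By
\eqref{equiv}, the germ of $f\circ w-f$ vanishes at every point of
$\Omega'$. As $\Omega'$ is dense in $\Omega_\sm$, the identity theorem
shows that the germ vanishes at every point of $\Omega_\sm$. So $f$ is
$W$-invariant. Finally, by Theorem \ref{t1}, the germ of $Z$ at any
point of $\widetilde X_\sm$ is the inverse of some $\varphi_z$.
Therefore the functions \eqref{inverse} pull back to the coordinates
$Q,\lambda,t$. This proves a), and Proposition \ref{pr:rec} gives b)
and c).
\qed

\end{document}
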